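\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newcommand{\subsec}[1]{\par\medskip\refstepcounter{theorem}\noindent{\bfseries\thetheorem. #1.}\ }

\newcommand{\Z}{\mathbb Z}
\newcommand{\uZ}{\underline{\mathbb Z}}
\newcommand{\bZ}{\langle\mathbb Z\rangle}
\newcommand{\uA}{\underline A}
\newcommand{\uAm}{\underline A^{[m]}}
\newcommand{\uE}{\underline E}
\newcommand{\uF}{\underline F}
\newcommand{\uH}{\underline H}
\newcommand{\uL}{\underline L}
\newcommand{\uM}{\underline M}
\newcommand{\uN}{\underline N}
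\newcommand{\uP}{\underline P}
\newcommand{\uR}{\underline R}
\newcommand{\uLa}{\underline\Lambda}
\newcommand{\tH}{\tilde H}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\title{A short computation of equivariant cohomology\\ for cyclic groups of square-free order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=C_n$ with $n$ odd and square-free. Basu and Ghosh computed the $RO(G)$-graded cohomology of a point with constant coefficients $\uZ$ and with Burnside coefficients $\uA$, and showed how far it is governed by fixed point dimensions. We give a short, self-contained proof of these additive results. It uses no induction on the group, no localization and no Anderson duality, and it does not assume the case of prime order. The main step is that the resolution of $\uA$ by marks and their congruences stays short exact in cohomology. This also yields the Mackey functors in the gradings with many zeros, where Basu and Ghosh obtained only the groups.
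\end{abstract}

\section{Introduction}

Bredon cohomology extends to a theory graded on the real representation ring $RO(G)$ when its coefficients form a Mackey functor $\uM$ \cite{LMM81}. The cohomology of a point is then a family of Mackey functors $\uH^\alpha_G(S^0;\uM)$, whose values at $G/G$ are the groups $\tH^\alpha_G(S^0;\uM)$. Their role in the work of Hill, Hopkins and Ravenel \cite{HHR16} has prompted many calculations.

The group $C_p$ was treated by Stong and Lewis \cite{Lew88}. Basu and Ghosh treated $C_{pq}$ \cite{BG19}, and then $G=C_n$ for every odd square-free $n$ \cite{BG}. We give a new proof of the main result of \cite{BG}, which is the additive computation together with the resulting independence theorem. The ring structure and the freeness theorem of \cite{BG} are derived there from this computation, and we do not revisit them.

For $\alpha\in RO(G)$ and $d\mid n$, write $\alpha_d$ for the dimension of $\alpha^{C_d}$. These integers all have the same parity, and we call $\alpha$ even or odd accordingly. A pair $(d,p)$ with $p$ prime and $dp\mid n$ is called an \emph{edge}; it joins the divisors $d$ and $dp$.

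Since $G=C_d\times C_{n/d}$, Mackey functors for the two factors have an external product, given on a product of orbits by $(\uM\boxtimes\uN)(S\times T)=\uM(S)\otimes\uN(T)$. We write $\uA_d$, $\uZ_d$ and $\uZ^*_d$ for the Burnside, constant and dual constant Mackey functors of $C_d$, and $\bZ_d$ for the one which is $\Z$ at $C_d/C_d$ and zero at the other orbits. For an edge $(d,p)$, put
\[
\uF_{d,p}=\bZ_{dp}\boxtimes\underline{\Z/p},\qquad \uF_p=\uF_{1,p}.
\]
Thus $\uF_{d,p}(G/C_h)$ is $\Z/p$ if $dp\mid h$, and zero otherwise. In \cite{BG}, $\uF_p$ is written $\mathcal K_p\langle\Z/p\rangle$.

\subsec{Computations with $\uZ$ coefficients}
The first theorem is the additive result of \cite[\S5]{BG}.

\begin{theorem}\label{thmZ}
For $\alpha\in RO(G)$,
\[
\uH^\alpha_G(S^0;\uZ)\cong
\begin{cases}
\uZ^*_s\boxtimes\uZ_{n/s},\quad s=\prod_{\alpha_p>0}p, &\text{if }\alpha_1=0,\\[2pt]
\bigoplus_{\alpha_p\le 0}\uF_p &\text{if }\alpha_1>0\text{ is even},\\[2pt]
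\bigoplus_{\alpha_p>1}\uF_p &\text{if }\alpha_1<0\text{ is odd},\\[2pt]
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\subsec{Computations with $\uA$ coefficients}
As in \cite[\S6]{BG}, we allow the mixed coefficients $\uAm=\uA_m\boxtimes\uZ_{n/m}$ for a fixed divisor $m$ of $n$. The case $m=n$ is $\uA$. The answer is built from
\[
\uR^\alpha_d=\bZ_d\boxtimes\uH^{\alpha^{C_d}}_{C_{n/d}}(S^0;\uZ).
\]
By Theorem \ref{thmZ}, this is torsion-free if $\alpha_d=0$, and is a sum of functors $\uF_{d,p}$ otherwise. Let $\EE(\alpha)$ be the set of edges $(d,p)$ with $d\mid m$ such that
\[
\begin{cases}
\alpha_d>0,\ \alpha_{dp}<0&\text{if $\alpha$ is even and }p\mid m,\\
\alpha_d>0,\ \alpha_{dp}\le0&\text{if $\alpha$ is even and }p\nmid m,\\
\alpha_d<0,\ \alpha_{dp}>1&\text{if $\alpha$ is odd.}
\end{cases}
\]
Following \cite{BG}, we call $\alpha$ \emph{mostly non-zero} if no edge has $\alpha_d=\alpha_{dp}=0$. Otherwise $\alpha$ has \emph{many zeros}.

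\begin{theorem}\label{thmA}
1) For every $\alpha\in RO(G)$,
\[
\tH^\alpha_G(S^0;\uAm)\cong\Z^{\#\{d\mid m\,:\,\alpha_d=0\}}\oplus\bigoplus_{(d,p)\in\EE(\alpha)}\Z/p .
\]
2) If $\alpha_d\neq0$ for all divisors $d>1$ of $m$, then $\uH^\alpha_G(S^0;\uAm)\cong\bigoplus_{d\mid m}\uR^\alpha_d$.

\noindent 3) If $\alpha$ is mostly non-zero, then
\[
\uH^\alpha_G(S^0;\uAm)\cong\bigoplus_{d\mid m,\ \alpha_d=0}\uR^\alpha_d\ \oplus\bigoplus_{(d,p)\in\EE(\alpha)}\uF_{d,p}.
\]
Equivalently, one deletes from $\bigoplus_{d\mid m}\uR^\alpha_d$ the summands $\uF_{d,p}$ with $dp\mid m$ and $\alpha_{dp}=0$.
\end{theorem}

The independence theorem follows at once from these formulas.

\begin{cor}\label{indep}
The fixed point dimensions of $\alpha$ determine the group $\tH^\alpha_G(S^0;\uA)$ up to isomorphism. If $\alpha$ is mostly non-zero, they also determine the Mackey functor $\uH^\alpha_G(S^0;\uA)$.
\end{cor}

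Theorem \ref{thmA} and Corollary \ref{indep} contain Theorems 1.6--1.9 in the arXiv version of \cite{BG}, with two points of interpretation. First, the torsion count printed in Theorem 1.6 there is the one for even $\alpha$. Odd $\alpha$ require the count above, which agrees with the formula for odd gradings in \cite[\S6]{BG}. Second, we read the bracket notation in Theorem 1.8 there as it is described in words, namely as the deletion of torsion summands.

In Theorem \ref{many} we also describe $\uH^\alpha_G(S^0;\uA)$ when $\alpha$ has many zeros.

\subsec{The method and earlier work}
For $\uZ$, the proof in \cite{BG} inducts on the number of primes, starting from the known cases $C_p$ and $C_{pq}$. It uses torsion and splitting theorems for the cohomology of circles in representations, and equivariant Anderson duality. It then replaces $\uZ$ by $\uA$ one prime at a time, with extension problems at each stage and separate inductions for the three parts of Theorem \ref{thmA}.

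More general methods have appeared since. For $\uZ$, Angeltveit \cite{Ang22} and Zhang \cite{Zha26} reduce to Sylow subgroups, and Dugger and Hazel \cite{DH26} construct small chain models for representation spheres. These results concern $\uZ$-modules, so they do not apply to $\uA$. Liu's splitting method \cite{Liu22} applies to any $G$-spectrum. It takes the calculation for $p$-groups as input, and the answer has to be reassembled from its localizations.

Our argument is integral and treats all primes together. For $\uZ$ we compare the exact sequences given by the norm and by $1-\rho$, where $\rho$ generates $G$. For $\uA$ we obtain one short exact sequence (Proposition \ref{key}), from which all of Theorem \ref{thmA} is read off. The only topological input is that cohomology can be computed from cells.

The ingredients have a history. The comparison of the norm with $1-\rho$ is the idea of Smith theory; see \cite{May87} for a version in Bredon cohomology. The description of the Burnside ring by congruences among marks is classical \cite[Chapter 1]{tD79}. The plan of deducing the case of $\uA$ from that of $\uZ$ is due to Basu and Ghosh. Lemma \ref{basic}(b) and Proposition \ref{norm} also appear in \cite{BG}, and we prove them directly.

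\subsec{Organization of the paper}
Section \ref{cells} sets up cellular cochains, and Section \ref{seqs} gives two exact sequences of coefficients. Theorem \ref{thmZ} is proved in Section \ref{secZ}, and Theorem \ref{thmA} in Section \ref{secA}.

\begin{notation}
Throughout, $G=C_n=\langle\rho\rangle$ with $n\geq1$ odd and square-free, and $p$ is a prime factor of $n$. We identify $G/C_d$ with $C_{n/d}$, and abbreviate $\uH^\alpha_G(S^0;\uM)$ to $\uH^\alpha(\uM)$. The representation $\xi^r$ is $\mathbb C$ with $\rho$ acting by $e^{2\pi i r/n}$.
\end{notation}

\section{Mackey functors and cellular cochains}\label{cells}

A Mackey functor is a contravariant additive functor on the Burnside category $\BB_G$ of finite $G$-sets and spans. Let $\uP(T)$ be the group of all functions $T\to\Z$, with restriction given by pullback and transfer by summation over fibres. The group $G$ acts on $\uP$, and the invariants and coinvariants are
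\[
\uZ=\ker(1-\rho\colon\uP\to\uP),\qquad \uZ^*=\coker(1-\rho\colon\uP\to\uP).
\]
We also have $(\bZ_d\boxtimes\uM)(T)=\uM(T^{C_d})$. So $(\bZ_d\boxtimes\uZ)(T)$ consists of the invariant functions $T^{C_d}\to\Z$, and $\uF_{d,p}(T)$ consists of the invariant functions $T^{C_{dp}}\to\Z/p$.

Write $\alpha=V-W$, and choose finite $G$-CW structures on $S^V$ and $S^W$. Finite $G$-sets are stably self-dual, so $S^{-\alpha}=S^W\wedge S^{-V}$ is a finite cell spectrum. Its $j$-cells are indexed by the $G$-set $X_j$ of pairs $(w,v)$ of non-basepoint cells of $S^W$ and $S^V$ with $\dim w-\dim v=j$. The resulting complex $X_\bullet$ in $\BB_G$ is the product of the reduced cellular complex of $S^W$ with the dual of that of $S^V$, where dualizing reverses spans. By definition $\uH^{\alpha+j}(\uM)(T)=\tH^j_G(T_+\wedge S^{-\alpha};\uM)$. The skeletal filtration and the dimension axiom therefore give the usual formula (see \cite[Chapter XIII]{May96})
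\begin{equation}\label{cell}
\uH^{\alpha+j}(\uM)(T)\cong H^j\big(\uM(T\times X_\bullet)\big),
\end{equation}
naturally in $T$ and $\uM$. In particular, a short exact sequence of coefficients gives a long exact sequence of Mackey functors.

\begin{lemma}\label{basic}
a) $\uH^{\alpha+j}(\uM)=0$ for $|j|$ large.

\noindent b) $\uH^\alpha(\bZ_d\boxtimes\uM)\cong\bZ_d\boxtimes\uH^{\alpha^{C_d}}_{C_{n/d}}(S^0;\uM)$, naturally in $\uM$.

\noindent c) $\uH^\alpha(\uP)$ is $\uP$, with its $G$-action, if $\alpha_1=0$. It is zero otherwise.

\noindent d) $\uH^\alpha(\uF_{d,p})$ is $\uF_{d,p}$ if $\alpha_{dp}=0$. It is zero otherwise.
\end{lemma}

\begin{proof}
Part a) holds because $X_\bullet$ is bounded. Taking $C_d$-fixed points commutes with products and with reversal of spans. Hence $X_\bullet^{C_d}$ is the complex attached to $\alpha^{C_d}=V^{C_d}-W^{C_d}$, and \eqref{cell} gives b).

We have $\uP(T\times X_\bullet)=\uP(T)\otimes\uP(X_\bullet)$, and $\uP(X_\bullet)=\Hom(\tilde C_*(S^W),\tilde C_*(S^V))$ is formed from the ordinary cellular chains. Its cohomology is a single $\Z$ in degree $-\alpha_1$, on which $G$ acts trivially because $n$ is odd. This gives c).

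Similarly, $\uF_{d,p}(T\times X_\bullet)$ is the complex of $G/C_{dp}$-invariants in $\uP(T^{C_{dp}})\otimes\uP(X_\bullet^{C_{dp}})\otimes\Z/p$. The latter has cohomology $\uP(T^{C_{dp}})\otimes\Z/p$, in degree $-\alpha_{dp}$. Taking invariants is exact, since $p$ does not divide the order of $G/C_{dp}$. This gives d).
\end{proof}

\section{Two exact sequences of $G$-Mackey functors}\label{seqs}

Each edge receives a map from each of its ends:
\[
\bZ_d\boxtimes\uZ\xrightarrow{\ \epsilon_p\ }\uF_{d,p}\xleftarrow{\ \pi_p\ }\bZ_{dp}\boxtimes\uZ .
\]
Here $\pi_p$ is reduction modulo $p$, and $\epsilon_p$ restricts a function from $T^{C_d}$ to $T^{C_{dp}}$ and then reduces it modulo $p$. The map $\epsilon_p$ commutes with transfers, because an invariant function sums to a multiple of $p$ over a free $C_p$-orbit.

\begin{prop}\label{norm}
With $N=\sum_{g\in G}g$ and $\epsilon=(\epsilon_p)_p$, there is an exact sequence
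\[
0\to\uZ^*\xrightarrow{\ N\ }\uZ\xrightarrow{\ \epsilon\ }\bigoplus_{p\mid n}\uF_p\to0 .
\]
\end{prop}

\begin{proof}
At $G/C_h$ this reads $0\to\Z\xrightarrow{h}\Z\to\bigoplus_{p\mid h}\Z/p\to0$, and $h$ is square-free.
\end{proof}

\begin{prop}\label{marks}
With $\delta(x)_{d,p}=\epsilon_p(x_d)-\pi_p(x_{dp})$, there is an exact sequence
\[
0\to\uAm\xrightarrow{\ \phi\ }\bigoplus_{d\mid m}\bZ_d\boxtimes\uZ\xrightarrow{\ \delta\ }\bigoplus_{(d,p)\,:\,dp\mid m}\uF_{d,p}\to0 .
\]
\end{prop}

\begin{proof}
We may assume $m=n$, since the general case follows by applying the exact functor $-\boxtimes\uZ_{n/m}$ to the sequence for $C_m$. The group $\uA(T)$ is the Grothendieck group of finite $G$-sets over $T$. Let $\phi_d$ send $S\to T$ to the function on $T^{C_d}$ which counts the $C_d$-fixed points in each fibre. This commutes with restrictions and transfers. At $G/C_h$ the sequence is
\[
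0\to A(C_h)\xrightarrow{\ \phi\ }\bigoplus_{d\mid h}\Z\xrightarrow{\ \delta\ }\bigoplus_{(d,p)\,:\,dp\mid h}\Z/p\to0,
\]
with $\phi(S)_d=|S^{C_d}|$ and $\delta(x)_{d,p}=x_d-x_{dp}$. We have $\delta\phi=0$, since $|S^{C_d}|\equiv|S^{C_{dp}}|\pmod p$.

For fixed $p$ the edges $(d,p)$ are pairwise disjoint. So $\delta$ maps onto each primary part of its finite target, and is therefore surjective. Its kernel has index $\prod_{d\mid h}\prod_{p\mid (h/d)}p=\prod_{d\mid h}h/d$. On the basis of orbits $C_h/C_d$, the matrix of $\phi$ is triangular with diagonal entries $h/d$. Hence $\phi$ is injective, and its image has the same index as $\ker\delta$.
\end{proof}

\section{Cohomology with $\uZ$ coefficients}\label{secZ}

Put $\uR^\alpha=\uH^\alpha(\uZ)$, $\uL^\alpha=\uH^\alpha(\uZ^*)$ and $\uE^\alpha=\bigoplus_{\alpha_p=0}\uF_p$.

\begin{lemma}\label{two}
a) For $\alpha$ even, there is an exact sequence
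\[
0\to\uL^\alpha\to\uR^\alpha\xrightarrow{\ \epsilon\ }\uE^\alpha\to\uL^{\alpha+1}\to\uR^{\alpha+1}\to0 .
\]
b) If $\alpha_1\notin\{0,1,2\}$, then $\uL^{\alpha-2}\cong\uR^\alpha$. If $\alpha_1=0$, there is an exact sequence
\[
\uL^{\alpha-2}\to\uR^\alpha\to\uZ\to\uL^{\alpha-1}\to\uR^{\alpha+1},
\]
in which $\uR^\alpha\to\uZ\subset\uP\cong\uH^\alpha(\uP)$ is induced by the inclusion of coefficients.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(d), $\uH^\alpha(\bigoplus_p\uF_p)=\uE^\alpha$, which vanishes for odd $\alpha$. So a) is the long exact sequence of Proposition \ref{norm}.

For b), let $f$ be the endomorphism $1-\rho$ of the complex $D=\uP(-\times X_\bullet)$, and let $B$ be its mapping fibre, with $B^j=D^j\oplus D^{j-1}$. By Lemma \ref{basic}(c), $H^jB$ is $\uZ$ if $\alpha_1+j=0$, is $\uZ^*$ if $\alpha_1+j=1$, and is zero otherwise. Now $\ker f=\uZ(-\times X_\bullet)$ is a subcomplex of $B$. The quotient is the fibre of the injection $D/\ker f\to D$, so it is quasi-isomorphic to $\coker f=\uZ^*(-\times X_\bullet)$ shifted up by one degree. Both claims follow from the resulting exact sequence
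\[
H^{-1}B\to\uL^{\alpha-2}\to\uR^\alpha\to H^0B\to\uL^{\alpha-1}\to\uR^{\alpha+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmZ}]
We use Lemma \ref{two} to shift $\alpha$ by even integers, away from dimension zero, until the cohomology vanishes by Lemma \ref{basic}(a). A Mackey functor with finite values is the sum of its primary parts. Hence an iterated extension of functors $\uF_p$, with no prime repeated, is their direct sum.

\emph{Vanishing.} If $\alpha_1>0$ is odd, then $\uR^{\alpha+2}\cong\uL^\alpha$ surjects onto $\uR^\alpha$. If $\alpha_1<0$ is even, then $\uL^\alpha\subset\uR^\alpha\cong\uL^{\alpha-2}$. In both cases iteration gives $\uL^\alpha=\uR^\alpha=0$.

\emph{The case $\alpha_1>0$ even.} Since $\uL^\alpha\cong\uR^{\alpha+2}$, we have an exact sequence
\begin{equation}\label{pos}
0\to\uR^{\alpha+2}\to\uR^\alpha\xrightarrow{\ \epsilon\ }\uE^\alpha\to0 .
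\end{equation}
So $\uR^\alpha$ is an iterated extension of $\uE^\alpha,\uE^{\alpha+2},\dots$. In this list $\uF_p$ occurs once if $\alpha_p\le0$, and not at all otherwise. Thus $\uR^\alpha\cong\bigoplus_{\alpha_p\le0}\uF_p$.

\emph{The case $\alpha_1<0$ odd.} Since $\uR^{\alpha-1}=0$ and $\uR^\alpha\cong\uL^{\alpha-2}$, we have an exact sequence
\[
0\to\uE^{\alpha-1}\to\uL^\alpha\to\uL^{\alpha-2}\to0 .
\]
So $\uL^\alpha$ is an iterated extension of $\uE^{\alpha-1},\uE^{\alpha-3},\dots$, and $\uL^\alpha\cong\bigoplus_{\alpha_p\ge1}\uF_p$. Thus $\uR^\alpha\cong\uL^{\alpha-2}\cong\bigoplus_{\alpha_p>1}\uF_p$.

\emph{The case $\alpha_1=0$.} By the previous cases, the sequence of Lemma \ref{two}(b) becomes $0\to\uR^\alpha\to\uZ\to\bigoplus_{p\mid s}\uF_p\to0$. A subgroup of $\Z$ is determined by its index, so
\begin{equation}\label{lattice}
\uR^\alpha(G/C_h)=\gcd(h,s)\,\Z\subset\uZ(G/C_h).
\end{equation}
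On the generators $\gcd(h,s)$, the restriction and transfer along an inclusion of index $p$ are $p$ and $1$ if $p\mid s$, and are $1$ and $p$ otherwise. This is $\uZ^*_s\boxtimes\uZ_{n/s}$.
\end{proof}

By Lemma \ref{basic}(b), $\uR^\alpha_d=\uH^\alpha(\bZ_d\boxtimes\uZ)$. We record the effect of $\pi_p$ and $\epsilon_p$ on cohomology.

\begin{cor}\label{ends}
Let $(d,p)$ be an edge with $\alpha_{dp}=0$, so that $\uH^\alpha(\uF_{d,p})=\uF_{d,p}$.

\noindent a) The map $\pi_p\colon\uR^\alpha_{dp}\to\uF_{d,p}$ is surjective, with kernel $p\,\uR^\alpha_{dp}$.

\noindent b) If $\alpha_d>0$, then $\epsilon_p\colon\uR^\alpha_d\to\uF_{d,p}$ is an isomorphism on the summand $\uF_{d,p}$ of $\uR^\alpha_d$.
\end{cor}

\begin{proof}
On coefficients, $\pi_p$ is the cokernel of multiplication by $p$, which is injective. Part a) follows from the long exact sequence, since $\uR^{\alpha+1}_{dp}=0$ by Theorem \ref{thmZ}. In b), the map is surjective by \eqref{pos} applied to $\alpha^{C_d}$, and the $p$-primary part of its source is $\uF_{d,p}$.
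\end{proof}

\section{Cohomology with $\uA$ coefficients}\label{secA}

In this section $d$ runs over the divisors of $m$.

\begin{prop}\label{key}
For every $\alpha\in RO(G)$, there is a short exact sequence
\[
0\to\uH^\alpha(\uAm)\to\bigoplus_d\uR^\alpha_d\xrightarrow{\ \delta\ }\bigoplus_{dp\mid m,\ \alpha_{dp}=0}\uF_{d,p}\to0 .
\]
\end{prop}

\begin{proof}
By Lemma \ref{basic}, these are the terms of the long exact sequence of Proposition \ref{marks}. It suffices to show that $\delta$ is surjective for all $\alpha$, and this can be checked on each primary part of the target. For fixed $p$ the edges $(d,p)$ are pairwise disjoint. So the summands $\uR^\alpha_{dp}$ with $\alpha_{dp}=0$ map to the $p$-primary part by a diagonal matrix. Its entries $-\pi_p$ are surjective by Corollary \ref{ends}(a).
\end{proof}

We now cancel torsion in this sequence. Define $\uLa^\alpha$ as the kernel of the following component of $\delta$:
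\begin{equation}\label{Lambda}
\uLa^\alpha=\ker\Big(\bigoplus_{\alpha_d=0}\uR^\alpha_d\longrightarrow\bigoplus_{dp\mid m,\ \alpha_d\le0=\alpha_{dp}}\uF_{d,p}\Big).
\end{equation}

\begin{prop}\label{split}
For every $\alpha\in RO(G)$, we have $\uH^\alpha(\uAm)\cong\uLa^\alpha\oplus\bigoplus_{(d,p)\in\EE(\alpha)}\uF_{d,p}$.
\end{prop}

\begin{proof}
By Theorem \ref{thmZ}, the source of $\delta$ is the sum of the $\uR^\alpha_d$ with $\alpha_d=0$ and of torsion summands $\uF_{d,p}\subset\uR^\alpha_d$. Such a summand is $p$-torsion, and $(d,p)$ is the only edge at $d$ for the prime $p$. So it can map non-trivially only to the summand $\uF_{d,p}$ of the target.

The target lacks that summand exactly when $(d,p)\in\EE(\alpha)$. These torsion summands therefore split off from $\ker\delta$. The remaining ones have $dp\mid m$ and $\alpha_d>0=\alpha_{dp}$. By Corollary \ref{ends}(b), $\delta$ carries their sum isomorphically onto the part of the target omitted from \eqref{Lambda}. Dividing the source and the target by this sum does not change the kernel, and leaves the map in \eqref{Lambda}.
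\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
1) By \eqref{Lambda}, $\uLa^\alpha(G/G)$ has finite index in a free Abelian group of rank $\#\{d:\alpha_d=0\}$. It is therefore free of the same rank, and Proposition \ref{split} applies.

2) The right-hand term in Proposition \ref{key} is zero.

3) If $\alpha$ is mostly non-zero, every edge in the target of \eqref{Lambda} has $\alpha_d<0$. It then receives only the map $-\pi_p$ from $\uR^\alpha_{dp}$. By Corollary \ref{ends}(a),
\[
\uLa^\alpha=\bigoplus_{\alpha_d=0}k_d\,\uR^\alpha_d,\qquad k_d=\prod_{p\mid d,\ \alpha_{d/p}<0}p .
\]
These $\uR^\alpha_d$ are torsion-free, so $k_d\,\uR^\alpha_d\cong\uR^\alpha_d$. Now apply Proposition \ref{split}.
\end{proof}

\begin{rmk}
We used that $n$ is odd only to know that the $\alpha_d$ have the same parity and that $G$ preserves the orientations of the fixed spheres. Theorems \ref{thmZ} and \ref{thmA} therefore also hold for even square-free $n$, when $\alpha$ is an integer plus a virtual complex representation.
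\end{rmk}

\subsec{Computations in the case of many zeros}
The results of \cite{BG} stated in the introduction are now proved. We finish by making $\uLa^\alpha$ explicit for all $\alpha$, taking $m=n$. When all the $\alpha_d$ vanish, the answer is an invertible Mackey functor found by Angeltveit; see the account of Basu and Dey \cite{BD25}, who also complete the case $n=pq$. Congruences of the kind below, among the degrees of fixed point maps, go back to tom Dieck and Petrie \cite{tDP78}.

Write $\alpha=c_0+\sum_{0<r<n/2}c_r\xi^r$. For an edge $(d,p)$, put
\[
\tau_{d,p}=\prod_{d\mid r,\ p\nmid r}r^{c_r}\in(\Z/p)^\times .
\]

\begin{theorem}\label{many}
For every $\alpha\in RO(G)$, we have $\uH^\alpha_G(S^0;\uA)\cong\uLa^\alpha\oplus\bigoplus_{(d,p)\in\EE(\alpha)}\uF_{d,p}$, where $\uLa^\alpha(G/C_h)$ is the group of tuples of integers $(x_d)_{d\mid h}$ such that
\[
x_d=0\ \text{ if }\alpha_d\ne0,\qquad
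x_d\equiv\tau_{d,p}\,x_{dp}\pmod p\ \text{ if }dp\mid h\text{ and }\alpha_d\le0\le\alpha_{dp}.
\]
Restrictions forget coordinates, transfers multiply by the index and extend by zero, and conjugations are trivial.
\end{theorem}

\begin{proof}
Let $V$ and $W$ be the positive and negative parts of $\alpha$. Orient their trivial summands, and give each $\xi^r$ its complex orientation. This orients all their fixed subspaces, and so fixes the isomorphisms in Lemma \ref{basic}(c),(d) for every $\alpha^{C_d}$.

If $\alpha_d=0$ and $d\mid h$, then \eqref{lattice} identifies $\uR^\alpha_d(G/C_h)$ with the group of integers $x_d$ divisible by every $p$ for which $dp\mid h$ and $\alpha_{dp}>0$. In these coordinates $\pi_p$ is reduction modulo $p$. Comparing with \eqref{Lambda}, it remains to show that $\epsilon_p(x_d)=\tau_{d,p}^{-1}x_d$ when $\alpha_d=\alpha_{dp}=0$. Restrictions preserve the coordinates, so it is enough to check this at $G/C_{dp}$, on one element $x_d$ prime to $p$.

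Put $V'=V^{C_d}$ and $W'=W^{C_d}$. The group $\uR^\alpha_d(G/C_{dp})$ is $H^0$ of $\Hom_{C_p}(\tilde C_*(S^{W'}),\tilde C_*(S^{V'}))$. After cellular approximation, a based $C_p$-map $f\colon S^{W'}\to S^{V'}$ gives a class with $x_d=\deg f$ and $\epsilon_p(x_d)=\deg f^{C_p}$ modulo $p$.

Since $\alpha_d=\alpha_{dp}=0$, we may pair off the summands $\xi^t$ of $W'$ and $\xi^r$ of $V'$ on which $C_p$ acts non-trivially. On each pair use $z\mapsto z^k$, with $k>0$ and $kt\equiv r\pmod p$. On the $C_p$-fixed parts use an orientation preserving linear isomorphism. The smash product $f$ of these maps has $\deg f\equiv\tau_{d,p}\pmod p$ and $\deg f^{C_p}=1$, as required.
\end{proof}

\begin{exam}
For $n=p$ and $\alpha=\xi^r-\xi$ with $0<r<p/2$, the only condition is $x_1\equiv r\,x_p\pmod p$. This is the twisted Burnside functor of \cite{Lew88}. An isomorphism with $\uA$ would have to multiply each coordinate by $\pm1$, so it exists only if $r\equiv\pm1\pmod p$. Hence the hypothesis in the second part of Corollary \ref{indep} cannot be dropped.
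\end{exam}

\end{document}
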